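\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bF}{\bm{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\head}[1]{\vspace{2ex}\noindent\textbf{#1}}

\title{Tight Bounds for Distinguishing Negation-Limited Circuits from Random Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

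\begin{document}
\maketitle

\begin{abstract}
We prove that $\exp(\Theta(n^{1/3}k^{2/3}))$ random examples are necessary and sufficient to tell $k$-monotone functions (circuits with about $\log k$ negations) from random functions, for every $2\le k\le n/3$. The best earlier distinguisher, by Chen, Guo, Li, Lin, and Sun, uses $\exp(O(n^{1/3}(k\log n)^{2/3}))$ examples and time. A second distinguisher runs in time $\exp(O(n^{1/3}(k\log(2n/k))^{2/3}))$, and we show that this is optimal among statistical query algorithms for the same range of $k$.

The sample bound rests on an entropy argument that replaces the enumeration of low-degree Fourier coefficients. The lower bounds come from $k$-monotone functions that are balanced on every middle slice of the cube. We also settle the two conjectures of Chen et al.\ on the Fourier spectrum of $k$-monotone functions: the stronger one is false and the weaker one is true.
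\end{abstract}

\section{Introduction}

How much security a cryptographic primitive can have depends on the computational resources used to build it. This paper determines that dependence, in two models of attack, when the primitive is a weak pseudorandom function and the resource is the number of negation gates.

\head{Pseudorandom functions.} A pseudorandom function (PRF)~\cite{GGM} must look random to an adversary who chooses the inputs. A \emph{weak} PRF only has to withstand an adversary who sees its values at uniformly random inputs. An attack on a weak PRF has two separate costs: the number of examples it collects and the time it spends on them.

\head{Negation-Limited Computation.} By Markov's theorem~\cite{Mar}, about $\log n$ negations suffice to compute any function of $n$ bits. Circuits with fewer negations lie between monotone and general computation. When size is ignored, $\log k+O(1)$ negations correspond to \emph{$k$-monotone} functions, the parities of $k$ monotone functions~\cite{BCOST}. These functions can be learned in time $n^{O(k\sqrt n)}$~\cite{BCOST}. Learning them to small constant error, or testing them, takes $\exp(\Omega(\min\{k\sqrt n,n\}))$ examples~\cite{BCOST,Bla}. Those lower bounds do not apply to the easier task of telling them from a uniformly random function.

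\head{PRFs in Negation-Limited Computation.} Guo, Malkin, Oliveira, and Rosen~\cite{GMOR} proved that PRFs need $\log n-O(1)$ negations. They also noted that the weak learner of~\cite{BBL} breaks every monotone weak PRF. The work closest to ours is by Chen, Guo, Li, Lin, and Sun~\cite{CGLLS}. Using Fourier analysis on slices, they distinguish $k$-monotone functions from random ones with
\begin{equation}\label{eq:old}
\exp\big(O(n^{1/3}(k\log n)^{2/3})\big)
\end{equation}
examples and time. They conjectured that this bound is not tight, and asked whether polynomial time suffices for $k=2$.

\subsection{Our Results}
We first fix the two models of attack.

\begin{definition}[Distinguishers]
A \emph{family} is a distribution over functions $f:\{0,1\}^n\to\{\pm1\}$. A distinguisher receives examples $(x,f(x))$ with independent uniform $x$, and accepts or rejects. Its \emph{advantage} is the absolute difference between its acceptance probabilities when $f$ is drawn from the family and when $f$ is a uniformly random function.
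\end{definition}

\begin{definition}[Statistical Queries~\cite{Kea}]
A statistical query (SQ) distinguisher with tolerance $\tau$ adaptively chooses functions $\Phi:\{0,1\}^n\times\{\pm1\}\to[-1,1]$. For each it receives a number within $\tau$ of $\E_x\Phi(x,f(x))$. Its advantage is measured against the worst valid way of answering.
\end{definition}

Throughout the paper $n$ is sufficiently large, $2\le k\le n/3$, and
\[
s=n^{1/3}k^{2/3},\qquad \lambda=\log(2n/k),\qquad T=s\lambda^{2/3}.
\]
All constants are absolute unless stated otherwise. Some upper bound on $k$ is needed, since every function is $(n+1)$-monotone. Our main theorem removes the logarithm from the sample bound in~\eqref{eq:old} and shows that the result is optimal.

\begin{theorem}\label{thm:samples}
\leavevmode
\begin{enumerate}
\item[(a)] There is a distinguisher that uses $\exp(O(s))$ examples, accepts each $k$-monotone function with probability $1-o(1)$, and accepts a random function with probability $o(1)$.
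\item[(b)] For a constant $c>0$, there is a family of $k$-monotone functions against which every distinguisher with at most $\exp(cs)$ examples has advantage at most $\exp(-cs)$.
\end{enumerate}
\end{theorem}

The distinguisher in part (a) is not time-efficient: it performs a doubly exponential search. It is natural to hope for running time $\exp(O(s))$ as well. The next theorem gives the exact exponent for SQ algorithms, and rules this out for them whenever $k=o(n)$.

\begin{theorem}\label{thm:time}
\leavevmode
\begin{enumerate}
\item[(a)] The guarantee of Theorem~\ref{thm:samples}(a) can be achieved with $\exp(O(T))$ examples and time. It can also be achieved with $\exp(O(T))$ statistical queries of tolerance $\exp(-O(T))$.
\item[(b)] For a constant $c>0$, there is a family of $k$-monotone functions against which every SQ distinguisher with at most $\exp(cT)$ queries of tolerance at least $\exp(-cT)$ has advantage at most $\exp(-cT)$.
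\end{enumerate}
\end{theorem}

For $k\le n^{1-\Omega(1)}$, the time bound~\eqref{eq:old} is therefore optimal in the SQ model, including its power of $\log n$. For $k=n^{1-o(1)}$, part (a) improves it. One consequence is that the $\log n-O(\log\log n)$ negation bound of~\cite{CGLLS} becomes tight.

\begin{corollary}\label{cor:neg}
For each $\varepsilon>0$, a weak PRF against which circuits of size $2^{\varepsilon n}$ have advantage at most $1/3$ needs $\log n-O_\varepsilon(1)$ negations.
\end{corollary}

Chen et al.~\cite[Section 6]{CGLLS} also made two conjectures. The first says that a $k$-monotone function has a Fourier coefficient of degree at most $k$ and magnitude $1/\mathrm{poly}(n)$. The second says that a $2$-monotone function has a nonzero coefficient of degree $o(\sqrt n)$. For $\pm1$-valued functions, we prove the second and refute the first, already for $k=2$.

\begin{theorem}\label{thm:fourier}
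\leavevmode
\begin{enumerate}
\item[(a)] Every $k$-monotone function has Fourier weight at least $\exp(-O(s))$ on the levels up to $O(s)$.
\item[(b)] Some $k$-monotone function has all its Fourier coefficients at most $\exp(-\Omega(s))$ in magnitude.
\end{enumerate}
\end{theorem}

\head{Our Techniques.} The starting point is the averaging idea of~\cite{CGLLS}, which we apply to biased measures. A $k$-monotone function has total influence $K=O(k/\delta)$ at some bias within $\delta$ of $1/2$, and simulating that bias costs $\exp(O(\delta^2n))$. Enumerating Fourier coefficients costs a further $n^{O(K)}$. The sharper concentration theorem of Kelman, Kindler, Lifshitz, Minzer, and Safra~\cite{KKLMS} gives $K^{O(K)}$, which does not help when $K=n^{\Omega(1)}$.

We instead bound the number of bits needed to describe the function approximately by $2^{O(K)}\log n$. As in~\cite{KKLMS}, we repeatedly split the variables in two. To avoid losing a constant factor at each split, we add up the approximation errors over all description lengths and show that this sum is almost subadditive. The proof uses the pinning argument of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}, and Friedgut's junta argument~\cite{Fri}.

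The lower bounds use a real-valued version of Talagrand's random DNF~\cite{Tal}. Random DNFs appear in the lower bounds of~\cite{BBL}, and Black~\cite{Bla} stacks them in bands, as we do. The new requirement is exact balance on each slice, which we get by letting two thresholds move with the Hamming weight. For the SQ bound we must also cancel the low-degree part on each slice. The required perturbation exists by duality and hypercontractivity, tools that Dachman-Soled et al.~\cite{DFTWW} used to study approximate resilience. We realize it with a second, wider DNF whose density is small enough to preserve $k$-monotonicity.

\head{Paper Organization.} Section~\ref{sec:pre} collects background. Section~\ref{sec:cover} proves the covering bound, Section~\ref{sec:dist} the upper bounds, and Section~\ref{sec:lower} the lower bounds. Open problems are in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:pre}

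We write $\log$ for the binary logarithm. For our range of $k$ we have $2\le\lambda\le\log n$ and $n^{1/3}\le s\le T\le n$.

\subsection{Negations and $k$-monotone Functions}
A function $f:\{0,1\}^n\to\{0,1\}$ is $k$-monotone if it is the XOR of at most $k$ monotone functions, constants included. We use the same term for $1-2f$. Such a function changes value at most $k$ times along any increasing chain. A circuit with $\nu$ negations computes a $2^{\nu+1}$-monotone function~\cite{Mar,BCOST}.

We identify $x\in\{0,1\}^n$ with a subset of $[n]$ and write $|x|$ for its size. A point $y$ \emph{covers} $x$ if $x\subset y$ and $|y|=|x|+1$.

\subsection{Fourier Analysis on the Cube and on Slices}
The facts about the cube used here can be found in~\cite{OD}. Norms and inner products refer to the uniform measure unless marked otherwise. Put $\chi_i=2x_i-1$ and $\chi_S=\prod_{i\in S}\chi_i$. Let $\W^{>d}(F)=\sum_{|S|>d}\hat F(S)^2$, and define $\W^{\le d}$ likewise. The noise operator $\mathrm N_\rho$ multiplies $\hat F(S)$ by $\rho^{|S|}$.

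A function is \emph{bounded} if its values lie in $[-1,1]$. For bounded $F$, set
\[
D_iF(x)=\tfrac12\big(F(x^{i\to1})-F(x^{i\to0})\big),\qquad \I_i[F]=\|D_iF\|_1,\qquad \I[F]=\sum_i\I_i[F].
\]
Then $\sum_S|S|\hat F(S)^2\le\I[F]$.

Let $\mu_p$ be the $p$-biased measure and let $\omega_p(x)=2^n\mu_p(x)$ be its density. Its orthonormal basis consists of the products $\phi_S$ of the functions $\phi_i=(x_i-p)/\sqrt{p(1-p)}$. We denote the coefficients by $\hat f_p(S)$ and the norms by $\|\cdot\|_{q,p}$. Directly from the definitions,
\begin{equation}\label{eq:tensor}
\omega_p\phi_S=\prod_{i\in S}2\sqrt{p(1-p)}\,\chi_i\prod_{i\notin S}\big(1+(2p-1)\chi_i\big).
\end{equation}
For Boolean $f$, let $\I^{(p)}[f]=\sum_i\Pr_{\mu_p}[f(x^{i\to0})\ne f(x^{i\to1})]$. If $f$ is $\pm1$-valued, then $\sum_S|S|\hat f_p(S)^2\le\I^{(p)}[f]$. If $g$ is monotone and $\{0,1\}$-valued, the Margulis--Russo formula says that $\frac{d}{dp}\E_{\mu_p}g=\I^{(p)}[g]$.

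We need two forms of hypercontractivity. The first is $\sum_S3^{-|S|}\hat F(S)^2\le\|F\|_{4/3}^2$. The second is $\|Q\|_{4,p}\le3^d\|Q\|_{2,p}$, for $Q$ of degree at most $d$ and $p\in[0.45,0.55]$.

Write $\E_r$ for the average over the slice $\{x:|x|=r\}$. We use the following facts from Filmus~\cite{Fil}; see also~\cite{Dun,Sri}. The functions on the slice form an orthogonal sum of pairwise non-isomorphic, absolutely irreducible representations $V_j$ of $S_n$, for $0\le j\le\min(r,n-r)$, with $\dim V_j=\binom nj-\binom n{j-1}$. The sum $V_0+\dots+V_d$ consists of the restrictions of polynomials of degree at most $d$. Each $V_j$ has a basis of degree-$j$ polynomials, and all these polynomials are orthogonal under every permutation-invariant measure. The squared norm of a basis polynomial of degree $j$ is $\E\prod_{i\le j}(x_{2i-1}-x_{2i})^2$ times a factor that does not depend on the measure.

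\begin{lemma}\label{lem:slice}
Let $p=r/n\in[0.45,0.55]$ and $d\le n/5$.
\begin{enumerate}
\item[(a)] Each $q\in V_0+\dots+V_d$ extends to a polynomial $Q$ of degree at most $d$ with $\|Q\|_{2,p}^2\le4^d\,\E_rq^2$.
\item[(b)] If $h$ and $q$ are bounded, $h\perp V_0+\dots+V_d$, and $\pi\in S_n$ is uniform, then
\[
\E_\pi\big(\E_r[(h\circ\pi)q]\big)^2\le(n+1)\Big/\binom nd.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), expand $q$ in the basis above. Under $\mu_p$, the expectation of $\prod_{i\le j}(x_{2i-1}-x_{2i})^2$ is $(2p(1-p))^j\le2^{-j}$. On the slice it is at least $\big(2(r-j)(n-r-j)/n^2\big)^j\ge8^{-j}$.

For (b), let $h_j$ and $q_j$ be the components in $V_j$. By Schur orthogonality the left side equals $\sum_{j>d}\E_rh_j^2\cdot\E_rq_j^2/\dim V_j$. Finally, $\dim V_j=\binom nj\frac{n-2j+1}{n-j+1}\ge\binom nd/(n+1)$ for $d<j\le n/2$.
\end{proof}

\subsection{Basic Inequalities}
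By Hoeffding's inequality, an average of $m$ independent variables in $[-1,1]$ is at distance at least $\theta$ from its mean with probability at most $2e^{-m\theta^2/2}$.

Suppose that $\xi$ is a mean-zero function of independent bits, and that flipping bit $i$ changes it by at most $c_i$. McDiarmid's inequality gives $\E e^{t\xi}\le\exp(t^2\sum_ic_i^2/8)$. If $N$ variables each satisfy $\E e^{t\xi}\le e^{t^2v/2}$ for all $t$, then their maximum has expectation at most $\sqrt{2v\ln N}$.

Let $H$ denote entropy and $\MI$ mutual information, both in bits. For $U,V\in[-1,1]$, Pinsker's inequality gives $|\operatorname{Cov}(U,V)|\le\sqrt{2\MI(U;V)}$.

\section{Covering Property of $k$-Monotone Functions}\label{sec:cover}

In this section we show that, under a suitable bias, every $k$-monotone function correlates with a member of a small fixed set. Let $\ell=\lceil\log 8n\rceil$. For $0<\delta\le1/4$, let $P_\delta$ be the set of multiples of $2^{-\ell}$ in $[1/2,1/2+\delta]$. Then $|P_\delta|\le5n$. The first lemma is the biased analogue of the averaging step in~\cite{CGLLS}.

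\begin{lemma}\label{lem:bias}
If $f$ is $k$-monotone, then $\I^{(p)}[f]\le2k/\delta$ for some $p\in P_\delta$.
\end{lemma}
\begin{proof}
The influence of an XOR is at most the sum of the influences. The Margulis--Russo formula therefore gives $\int_0^1\I^{(p)}[f]\,dp\le k$, so $\I^{(p')}[f]\le k/\delta$ for some $p'\in[1/2,1/2+\delta]$. Round $p'$ down to $p\in P_\delta$. Then $\mu_p\le(1+\frac1{2n})^n\mu_{p'}\le2\mu_{p'}$ pointwise.
\end{proof}

\begin{lemma}\label{lem:cover}
For $p\in P_\delta$ and $K\ge1$, there is a set $\cG_p$ of $\pm1$-valued functions with $\log|\cG_p|\le2^{O(K)}\log n$ and the following property. Each $f:\{0,1\}^n\to\{\pm1\}$ with $\I^{(p)}[f]\le K$ has $\E_{\mu_p}[fg]\ge1/2$ for some $g\in\cG_p$.
\end{lemma}

We deduce Lemma~\ref{lem:cover} from a bound on the following quantity. In this section, a random function is always bounded and has finite support.

\begin{definition}[Cost]
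A \emph{codebook of size $m$} is a set of at most $2^m$ bounded functions, each with at most $m$ Boolean inputs. An \emph{instance} of the codebook is obtained from one of these functions by substituting literals of distinct variables for some inputs and averaging over the remaining inputs. For a random function $\bF$, let
\[
\err_a(\bF)=\inf\ \E\min_{g}\|\bF-g\|_2^2,\qquad \cost(\bF)=\sum_{a\ge0}\err_a(\bF).
\]
Here the infimum is over codebooks of size $2^a$, and $g$ ranges over their instances.
\end{definition}

The errors are at most $1$, do not increase with $a$, and vanish for large $a$. A codebook of size $m$ has at most $2^m(2N+1)^m$ instances on $N$ variables. Its set of instances is closed under permuting, negating, and averaging out variables. Hence the cost does not change if we permute or negate variables, or add dummy variables, even in a way that depends on $\bF$.

\begin{proposition}\label{prop:cost}
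Let $I\ge1$. If $\E\,\I[\bF]\le I$ and $\E\sum_S|S|^2\hat\bF(S)^2\le100I^2$, then $\cost(\bF)=O(I)$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\cG_p$ be a maximal set of functions with $\I^{(p)}\le K$ whose pairwise correlations under $\mu_p$ are below $1/2$. Maximality gives the required property, so it remains to bound $|\cG_p|$.

Generate $x_i$ as $\one[U_i<p]$, where $U_i\in[0,1)$ has $\ell$ uniform binary digits. Digit $j$ can affect $x_i$ only if the earlier digits agree with those of $p$, which has probability $2^{1-j}$. Thus $\cG_p$ lifts to a set of functions of $n\ell$ uniform bits, with total influences at most $I=2K$ and pairwise $L^2$ distances greater than $1$.

Let $\bm f$ be uniform in the lifted set, and let $\bF=\mathrm N_\rho\bm f$ with $\rho=1-1/(100I)$. Then $\|\bm f-\bF\|_2^2\le(1-\rho)I=1/100$. Also $\I[\bF]\le I$, because $\mathrm N_\rho$ contracts $L^1$. Since $j\rho^{2j}\le1/(1-\rho)$, we have $\sum_S|S|^2\hat\bF(S)^2\le100I^2$.

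By Proposition~\ref{prop:cost}, $\err_a(\bF)<1/100$ for some $a=O(I)$. For a suitable codebook of size $2^a$, the mean squared distance from $\bm f$ to an instance is then at most $1/25$. So at least half of the lifted functions are within distance $1/2$ of an instance, and no instance is that close to two of them. This gives $|\cG_p|\le2\cdot2^{2^a}(2n\ell+1)^{2^a}$.
\end{proof}

Proposition~\ref{prop:cost} follows from a crude estimate and a splitting inequality.

\begin{lemma}\label{lem:base}
Every random function satisfies $\cost(\bF)=O\big(1+\E\,\I[\bF]+\E\sum_S|S|^2\hat\bF(S)^2\big)$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $\bF(x,y)$ be a random function of two blocks of variables, and let $\bm x,\bm y$ be uniform and independent of $\bF$. Put $K=\cost(\bF(\bm x,\cdot))+\cost(\bF(\cdot,\bm y))$ and $I=\E\,\I[\bF]$. Then
\[
\cost(\bF)\le K+O(\log(2+K+I)).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
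Let $\bF_\theta$ be the random restriction that leaves each variable free with probability $\theta$ and fixes the others uniformly. Then
\[
\E\,\I[\bF_\theta]\le\theta I,\qquad
\E\sum_S|S|^2\widehat{\bF_\theta}(S)^2\le\E\sum_S(\theta|S|+\theta^2|S|^2)\hat\bF(S)^2\le\theta I+100\theta^2I^2.
\]
Put $L=\lceil\log I\rceil$ and $c_i=\cost(\bF_{2^{i-L}})$ for $0\le i\le L$. Lemma~\ref{lem:base} gives $c_0=O(1)$.

Next, take two copies $x,y$ of the variables. For each $j$, feed either $x_j$ or $y_j$, chosen at random, into the $j$th input of $\bF_{2\theta}$. The resulting function has the same cost and total influence as $\bF_{2\theta}$. Its random row and its random column are both distributed as $\bF_\theta$. Lemma~\ref{lem:split} gives
\[
c_{i+1}\le2c_i+O\big(\log(2+2c_i+2^{i+1})\big).
\]
This first implies $c_i\le2^{O(i+1)}$, and hence $c_{i+1}\le2c_i+O(i+1)$. Therefore $c_L=O(2^L)=O(I)$.
\end{proof}

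Both remaining proofs use Friedgut's argument~\cite{Fri} in the following form. Let $F$ be bounded, let $d\ge1$ be an integer, and suppose that $\I_i[F]\le2^{-7d}\I[F]$ for all $i$ outside a set $V$. Then
\begin{equation}\label{eq:friedgut}
\sum_{|S|>d\text{ or }S\not\subseteq V}\hat F(S)^2\le\W^{>d}(F)+2^{-d}\I[F]\le\frac{2\I[F]}d.
\end{equation}
This is trivial if $\I[F]>2^d$. Otherwise, by hypercontractivity, the sets $S\not\subseteq V$ with $|S|\le d$ contribute at most
\[
3^d\sum_{i\notin V}\|D_iF\|_{4/3}^2\le3^d\sum_{i\notin V}\I_i[F]^{3/2}\le3^d2^{-3d}\,\I[F].
\]

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Fix $d\ge1$, and let $V$ consist of the $2^{7d}$ most influential variables of $\bF$, or all variables if there are fewer. Keep the coefficients with $S\subseteq V$ and $|S|\le d$. There are at most $M=2^{8d^2}$ of them. Round them to multiples of $2^{-d}/M$, and clip the resulting polynomial to $[-1,1]$. The result is an instance of a fixed codebook of size $2^{Cd^2}$, where $C$ is an integer constant. By~\eqref{eq:friedgut},
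\[
\err_a(\bF)\le\E\,\W^{>d}(\bF)+2^{-d}\,\E\,\I[\bF]+4^{-d}\qquad\text{for }a\ge Cd^2.
\]
Apply this to the $O(d)$ values of $a$ in $[Cd^2,C(d+1)^2)$. Then sum over $d$, using $\sum_dd\,\W^{>d}(\bF)\le\sum_S|S|^2\hat\bF(S)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Sort the variables within each block by decreasing influence on $\bF$. Then negate a uniformly random set of variables. None of the three costs changes. Now the $i$th variable of either block has influence at most $\I[\bF]/i$, and the law of $\bF$ is invariant under negations. Put $d_j=\lceil(I+2)(j+1)^2\rceil$.

\head{Step 1: rows and columns.} For $a\ge0$, choose a codebook of size $2^a$ that attains $\err_a(\bF(\bm x,\cdot))$ up to $2^{-a}$. Replace each row of $\bF$ by a nearest instance, and then average out all but the first $2^{7d_a}$ variables of $y$. Call the result $A_a$. With a fixed rule for ties, $A_a$ is determined by $\bF$. Averaging is an orthogonal projection, so~\eqref{eq:friedgut} gives
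\[
\E\|\bF-A_a\|_2^2\le\err_a(\bF(\bm x,\cdot))+2^{-a}+2(a+1)^{-2}.
\]
All rows of $A_a$ lie in one fixed set of at most $2^{10\cdot2^ad_a}$ functions. Define $B_b$ in the same way from the columns. Then
\begin{equation}\label{eq:rows}
\sum_a\E\|\bF-A_a\|_2^2+\sum_b\E\|\bF-B_b\|_2^2\le K+O(1).
\end{equation}

\head{Step 2: pinning.} We construct functions $Z_0,Z_1,\dots$ of $\bF$, each of which determines the previous one. The variable $Z_j$ will take at most $2^{m_j}$ values, where $m_j=200\cdot2^jd_j^6$. For all $a+b\le j$, it will satisfy
\begin{equation}\label{eq:pin}
|\Gamma_j(a,b)|\le2(j+1)^{-3},\quad\text{where }\ \Gamma_j(a,b)=\E\big\langle A_a-\E[A_a|Z_j],\,B_b-\E[B_b|Z_j]\big\rangle.
\end{equation}

Start stage $j$ with $Z=Z_{j-1}$, or with a constant if $j=0$. Suppose that some $a+b\le j$ and some fixed $y$ satisfy
\[
\E_x\MI\big(A_a(x,\cdot);B_b(\cdot,y)\mid Z\big)>(j+1)^{-6}.
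\]
Then append the column $B_b(\cdot,y)$ to $Z$, and repeat. These choices depend only on the law of $\bF$.

Such a step lowers $\E_xH(A_a(x,\cdot)\mid Z)$ by more than $(j+1)^{-6}$. That quantity is at most $10\cdot2^ad_a$ and never increases. So each $a$ is used at most $10\cdot2^ad_j(j+1)^6$ times, and each use adds at most $10\cdot2^{j-a}d_j$ bits to $Z$. Stage $j$ therefore adds at most $100\cdot2^jd_j^2(j+1)^7\le m_j/2$ bits, and stages $0,\dots,j$ together add at most $m_j$ bits.

Let $Z_j$ be the final $Z$. The value $A_a(x,y)$ is determined by the row $A_a(x,\cdot)$, and $B_b(x,y)$ by the column $B_b(\cdot,y)$. Hence the inequalities of Pinsker and Jensen give~\eqref{eq:pin}. Once $2^{m_j}$ exceeds the size of the support of $\bF$, we simply take $Z_j=\bF$.

\head{Step 3: adding the scales.} Let $G_j=\E[\bF|Z_j]$ and $e_j=\E\|\bF-G_j\|_2^2$. The operators $\Delta_j=\E[\,\cdot\,|Z_{j+1}]-\E[\,\cdot\,|Z_j]$ are orthogonal projections with mutually orthogonal ranges. For $j=a+b$ we have
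\[
\E\ip{\Delta_jA_a,\Delta_jB_b}=\Gamma_j(a,b)-\Gamma_{j+1}(a,b)\le4(j+1)^{-3}.
\]
Any three vectors in a Hilbert space satisfy
\[
\|D-A\|^2+\|D-B\|^2-\|D\|^2=\|D-A-B\|^2-2\ip{A,B}.
\]
It follows that
\[
\E\|\Delta_j\bF\|_2^2\le\E\|\Delta_j(\bF-A_a)\|_2^2+\E\|\Delta_j(\bF-B_b)\|_2^2+8(j+1)^{-3}.
\]
Sum over all pairs $(a,b)$, with $j=a+b$. By orthogonality and~\eqref{eq:rows},
\begin{equation}\label{eq:sum}
\sum_je_j=\sum_j(j+1)\,\E\|\Delta_j\bF\|_2^2\le K+O(1).
\end{equation}

\head{Step 4: few variables.} The function $G_j$ has few possible values, but it may depend on many variables. We remove most of them using the random negations, in the spirit of Chang's lemma~\cite{Cha}. Put $d=d_j$ and $\tau=1/(dm_j(j+1)^4)$. For each possible value $g$ of $G_j$, let
\[
V(g)=\Big\{i:\sum_{S\ni i,\,|S|\le d}\hat g(S)^2\ge\tau\Big\},\qquad
h_g=\sum_{|S|\le d,\ S\not\subseteq V(g)}\hat g(S)\chi_S.
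\]
Then $|V(g)|\le d/\tau\le200\cdot2^jd_j^{10}$. Since $h_{G_j}$ is determined by $Z_j$,
\[
\E\|h_{G_j}\|_2^2=\E\ip{\bF,h_{G_j}}\le\E\max_g\ip{\bF,h_g}.
\]

Condition on the function $F_0$ that we had before the random negations. Then
\[
\ip{\bF,h_g}=\sum_S\hat F_0(S)\hat h_g(S)\prod_{i\in S}z_i
\]
for independent uniform signs $z_i$. Given the signs in $V(g)$, this has mean zero. By Cauchy--Schwarz, flipping $z_i$ for $i\notin V(g)$ changes it by at most $c_i$, where $c_i^2=4\tau\sum_{S\ni i,|S|\le d}\hat F_0(S)^2$. We have $\sum_ic_i^2\le4\tau d$. McDiarmid's inequality and the bound on maxima now give
\[
\E\|h_{G_j}\|_2^2\le\sqrt{2\tau dm_j}\le2(j+1)^{-2}.
\]
Also $\E\,\W^{>d}(G_j)\le\E\,\W^{>d}(\bF)\le I/d\le(j+1)^{-2}$.

Let $G'_j$ be $G_j$ averaged over the variables outside $V(G_j)$. It is determined by $Z_j$, so
\[
\E\|\bF-G'_j\|_2^2=e_j+\E\|G_j-G'_j\|_2^2\le e_j+3(j+1)^{-2}.
\]
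Moreover, $G'_j$ is an instance of a fixed codebook of size $2^{j+\sigma_j}$, where $\sigma_j=8+10\lceil\log d_j\rceil$. This bounds $\err_{j+\sigma_j}(\bF)$, and therefore
\[
\cost(\bF)\le\sigma_0+\sum_j(1+\sigma_{j+1}-\sigma_j)\big(e_j+3(j+1)^{-2}\big).
\]

Both $\sigma_{j+1}-\sigma_j$ and $\sigma_{2j}-\sigma_j$ lie in $[0,20]$. Let $J=\lceil\sum_je_j\rceil+1$. The $e_j$ do not increase, so $e_j\le\min\{1,J/(j+1)\}$. In the sum $\sum_j(\sigma_{j+1}-\sigma_j)e_j$, the terms with $j<J$ contribute at most $\sigma_J-\sigma_0$. The terms with $2^iJ\le j<2^{i+1}J$ contribute at most $20\cdot2^{-i}$. Together with~\eqref{eq:sum}, this gives $\cost(\bF)\le K+\sigma_J+O(1)$, as required.
\end{proof}

\section{Distinguishers for $k$-monotone Functions}\label{sec:dist}

Here we prove part (a) of Theorems~\ref{thm:samples}, \ref{thm:time} and~\ref{thm:fourier}. The two distinguishers run the same test on different sets of functions.

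\begin{proposition}\label{prop:test}
Let $\Psi$ be a finite set of functions of $L^2$ norm at most $B$. Suppose that each $k$-monotone $f$ has $|\ip{f,\psi}|\ge\gamma_0$ for some $\psi\in\Psi$. Put
\[
\gamma=\gamma_0^2/(4B^2),\qquad m=\lceil32\gamma^{-2}\ln(2n|\Psi|)\rceil.
\]
If $m\le2^n$, then Algorithm~\ref{alg:test} accepts each $k$-monotone function with probability at least $1-1/n$, and accepts a random function with probability at most $2/n$.
\end{proposition}

\begin{algorithm}[t]
\caption{A correlation test for the set $\Psi$}\label{alg:test}
Draw $m$ examples $(x^j,f(x^j))$, and set $M\leftarrow2B^2/\gamma_0$\;
\For{$\psi\in\Psi$}{
$\bar\psi\leftarrow\psi\cdot\one[|\psi|\le M]/M$\;
\lIf{$\big|\frac1m\sum_jf(x^j)\bar\psi(x^j)\big|\ge\gamma/2$}{accept}
}
Reject\;
\end{algorithm}

\begin{proof}
Each $\bar\psi$ is bounded. For a fixed $f$, Hoeffding's inequality shows that all the averages are within $\gamma/4$ of their means, except with probability $1/n$.

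\head{Soundness.} For a random $f$, the quantity $\ip{f,\bar\psi}$ is an average of $2^n\ge m$ independent centered variables in $[-1,1]$. So all these quantities are below $\gamma/4$ in magnitude, except with probability $1/n$.

\head{Completeness.} Truncation at $M$ changes $\ip{f,\psi}$ by at most $B^2/M=\gamma_0/2$. Hence some $\psi$ has $|\ip{f,\bar\psi}|\ge\gamma_0/(2M)=\gamma$.

\head{Complexity.} The test makes $m|\Psi|$ evaluations. Alternatively, its averages can be replaced by $|\Psi|$ statistical queries of tolerance $\gamma/4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:samples}(a) and~\ref{thm:time}(a)]
For $p\in P_\delta$, equation~\eqref{eq:tensor} shows that $\omega_p$ and every $\omega_p\phi_S$ have norm at most $B=e^{2\delta^2n}$.

For the sample bound, take $\delta=\frac14(k/n)^{1/3}$. Then $\delta^2n=s/16$ and $K=2k/\delta=8s$. Let
\[
\Psi=\{\omega_pg:p\in P_\delta,\ g\in\cG_p\}.
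\]
By Lemmas~\ref{lem:bias} and~\ref{lem:cover}, we may take $\gamma_0=1/2$, and $\log|\Psi|\le\exp(O(s))$. Thus $m=\exp(O(s))$. The sets $\cG_p$ can be found by exhaustive search.

For the time bound, take $\delta=\frac14(k\lambda/n)^{1/3}\le\frac14$. Then $\delta^2n=T/16$ and $d=\lceil4k/\delta\rceil=O(T/\lambda)$. Let
\[
\Psi=\{\omega_p\phi_S:p\in P_\delta,\ |S|\le d\}.
\]
Since $d\ge k$, the number of sets $S$ is $N\le(en/k)^d=\exp(O(T))$. For the $p$ given by Lemma~\ref{lem:bias}, at least half of the $p$-biased Fourier weight of $f$ lies on these sets. As $\hat f_p(S)=\ip{f,\omega_p\phi_S}$, we may take $\gamma_0=(2N)^{-1/2}$. So $m$, $|\Psi|$ and $1/\gamma$ are all $\exp(O(T))$. Each $\bar\psi$ is an explicit product that can be evaluated to sufficient precision in polynomial time.

Since $T/n\to0$ as $k/n\to0$, there is a constant $c_0>0$ such that $m\le2^n$ in both cases whenever $k\le c_0n$. If $c_0n<k\le n/3$, then $s=\Theta(n)$. In that case, read $f$ on a fixed maximal chain, using $n2^n$ examples or $n+1$ queries of tolerance $2^{-n-1}$. Accept if $f$ changes value at most $k$ times on the chain. A random function passes with probability $e^{-\Omega(n)}$.
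\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neg}]
There is $c_\varepsilon>0$ such that, for $k\le c_\varepsilon n$, the distinguisher of Theorem~\ref{thm:time}(a) has circuits of size $2^{\varepsilon n}$. So a secure family with $\nu$ negations must have $2^{\nu+1}>c_\varepsilon n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}(a)]
Take $\delta=\frac14(k/n)^{1/3}$, $d=\lceil4k/\delta\rceil=O(s)$, and $p$ from Lemma~\ref{lem:bias}. Let $Q=\sum_{|S|\le d}\hat f_p(S)\phi_S$ and $\psi=\omega_pQ$. Then $\ip{f,\psi}\ge1/2$.

By~\eqref{eq:tensor}, the map $Q\mapsto\mathrm N_2(\omega_pQ)$ is a tensor power. On one variable, it sends $a+b\phi_i/4$ to a function of squared norm at most
\[
a^2+(4\delta|a|+|b|/2)^2\le(1+32\delta^2)(a^2+b^2).
\]
Hence $\|\mathrm N_2\psi\|_2\le\Lambda$, where $\Lambda=e^{16\delta^2n}4^d=\exp(O(s))$. For $D=\lceil\log4\Lambda\rceil=O(s)$, the part of $\psi$ above level $D$ has norm at most $1/4$. The remaining part has norm at most $\Lambda$ and inner product at least $1/4$ with $f$. Therefore $\W^{\le D}(f)\ge1/(16\Lambda^2)$.
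\end{proof}

\section{Lower Bounds for $k$-monotone Functions}\label{sec:lower}

We now prove part (b) of the three theorems. Let $\mathcal M=\{x:0.45n\le|x|\le0.55n\}$. Call two points \emph{apart} if $|x\cap y|\le n/3$. Two independent uniform points are apart except with probability $e^{-n/72}$, and two points of $\mathcal M$ that are apart are distinct.

\subsection{The Construction}

\begin{lemma}\label{lem:field}
For every integer width $1\le w\le n/5$, there is a random function $u:\mathcal M\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] Each $u(x)$ is uniform on $[0,1]$.
\item[(ii)] If $y$ covers $x$, then $u(y)\le(1+4w/n)u(x)$.
\item[(iii)] The values of $u$ at $m$ pairwise apart points are within total variation distance $2m^2(3/4)^w$ of independent uniform variables.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each $w$-element set $A\subseteq[n]$ an independent exponential variable $\xi_A$ of mean $1$. Put
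\[
U(x)=\binom{|x|}w\min_{A\subseteq x}\xi_A,\qquad u(x)=1-e^{-U(x)}.
\]
Then $U(x)$ is exponential of mean $1$, which gives (i). If $y$ covers $x$, then
\[
U(y)\le\frac{|y|}{|y|-w}\,U(x)\le(1+4w/n)U(x).
\]
Property (ii) follows because $1-e^{-t}$ is increasing, concave, and zero at $0$.

For (iii), call $A$ \emph{shared} if it lies in at least two of the $m$ points. In each point, the fraction of $w$-subsets that are shared is at most $m(20/27)^w\le m(3/4)^w$. Recompute $U$ at each point with fresh variables for the shared sets, independently for each point. The new values are independent. A value changes only if its old or its new minimum is attained at a shared set. By symmetry, this has probability at most $2m(3/4)^w$.
\end{proof}

In particular, if $x$ and $y$ are apart, then an event determined by $u(x)$ and an event determined by $u(y)$ have covariance at most $8(3/4)^w$ in magnitude.

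Let $\sigma$ be either $s$ or $T$, and set
\[
w=\Big\lfloor\frac{k\sqrt{n/\sigma}}{100}\Big\rfloor,\qquad
\beta=\frac{4w}n,\qquad
L=\Big\lfloor\frac n{16w}\Big\rfloor,\qquad
t=\min\Big\{\frac n{20},\frac{kn}{400w}\Big\}.
\]
Thus $w=\lfloor s/100\rfloor$ when $\sigma=s$, and $w=\lfloor T/(100\lambda)\rfloor$ when $\sigma=T$. In both cases $n^{1/4}\le w\le n/100$.

The \emph{window} is the union of the slices with $|r-n/2|\le t$. It lies in $\mathcal M$. Since $t\ge\sqrt{n\sigma}/20$, a uniform point misses it with probability at most $2e^{-\sigma/200}$. The number of slices in the window is at most
\[
2t+1\le\frac{kn}{100w}\le\lfloor k/2\rfloor L.
\]
Divide the window into at most $\lfloor k/2\rfloor$ \emph{bands}, each made of at most $L$ consecutive slices. For $x$ in the window, let $i=i(x)\in\{0,\dots,L-1\}$ be the position of its slice within its band.

Let $u$ have width $w$. Choose numbers $\frac12\le\alpha_0\le\dots\le\alpha_{L-1}\le\frac34$, and a $\{0,1\}$-valued function $b$ that is monotone on each band. On the window, define
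\begin{equation}\label{eq:construct}
f_0(x)=\one[\beta i<u(x)\le\beta i+\alpha_i],\qquad f(x)=f_0(x)(1-b(x)).
\end{equation}
Set $f=0$ elsewhere. Since $\beta L\le1/4$, we have $\E f_0(x)=\alpha_i$.

\begin{lemma}\label{lem:kmon}
The function $f$ is always $k$-monotone.
\end{lemma}
\begin{proof}
If $y$ covers $x$, then $u(y)\le u(x)+\beta$. So on each band the functions
\[
g=\one[u\le\beta i+\alpha_i],\qquad g'=g\wedge\big(\one[u\le\beta i]\vee b\big)
\]
are monotone, and $f=g\oplus g'$ there. Extend both by $0$ below the band and by $1$ above it. The extensions are monotone on the cube, and their XOR vanishes outside the band. Now take the XOR over all bands.
\end{proof}

\subsection{The Sample Lower Bound}

\begin{proof}[Proof of Theorems~\ref{thm:samples}(b) and~\ref{thm:fourier}(b)]
Take $\sigma=s$, $\alpha_i=1/2$ and $b=0$, and let $F=1-2f$. Consider $m$ uniform, pairwise independent points. Except with probability $2me^{-s/200}+m^2e^{-n/72}$, they all lie in the window and are pairwise apart. In that case their labels under a random function are independent fair signs. By Lemma~\ref{lem:field}, their labels under $F$ are within distance $2m^2(3/4)^w$ of independent fair signs. So any distinguisher with $m$ examples has advantage at most $m^2\exp(-\Omega(s))$. This proves Theorem~\ref{thm:samples}(b).

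For independent uniform $x,y,z$, the four points $x,y,z,x\oplus y\oplus z$ are pairwise independent. The same estimate with $m=4$ gives
\[
\E\sum_S\hat F(S)^4=\E\big[F(x)F(y)F(z)F(x\oplus y\oplus z)\big]\le\exp(-\Omega(s)).
\]
Some outcome of $F$ therefore satisfies Theorem~\ref{thm:fourier}(b).
\end{proof}

\subsection{The Statistical Query Lower Bound}

From now on $\sigma=T$. We use a second, larger width $w'$. Set
\[
w'=\lfloor T/5\rfloor,\qquad \varepsilon=\frac{4w'}n\le1,\qquad
\eta_i=\tfrac13(1+2\varepsilon)^{i-L},\qquad \alpha_i=\frac1{2(1-\eta_i)}.
\]
The $\alpha_i$ increase and lie in $[1/2,3/4]$. Since $\varepsilon L\le w'/(4w)\le10\lambda\le10\log n$, we have
\begin{equation}\label{eq:eta}
\varepsilon\eta_0\ge n^{-O(1)}.
\end{equation}
The next proposition says that a tiny perturbation removes the low-degree part of $f_0$ on every slice.

\begin{proposition}\label{prop:correct}
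There is a constant $c\in(0,1]$ such that the following holds with $d=\lfloor cw\rfloor$. For some outcome of $u$ and some function $v$ on the window with $|v|\le2^{-cw}$, the function $f_0(1-v)-\alpha_i$ is orthogonal, on each slice of the window, to all polynomials of degree at most $d$.
\end{proposition}

We derive the theorem from the proposition before proving the latter.

\begin{proof}[Proof of Theorem~\ref{thm:time}(b)]
Fix $u$ and $v$ as in Proposition~\ref{prop:correct}, and put $G(x)=\eta_i+(1-\eta_i)v(x)$. By~\eqref{eq:eta} and $w\ge n^{1/4}$, we have $|G(x)-\eta_i|\le\varepsilon\eta_0/3$. Thus $0\le G\le1$. If $y$ covers $x$ within a band and $i=i(x)$, then
\[
G(y)\ge(1+2\varepsilon)\eta_i-\varepsilon\eta_i/3\ge(1+\varepsilon)(\eta_i+\varepsilon\eta_i/3)\ge(1+\varepsilon)G(x).
\]
Let $u'$ be given by Lemma~\ref{lem:field} with width $w'$. By property (ii), the function $b=\one[u'\le G]$ is monotone on each band. Define $f$ by~\eqref{eq:construct}. Our family is $F=1-2(f\circ\pi)$, where $\pi\in S_n$ is uniform and independent of $u'$. By Lemma~\ref{lem:kmon}, it consists of $k$-monotone functions.

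We claim that there is $\kappa=\exp(-\Omega(T))$ such that every bounded $q$ satisfies
\begin{equation}\label{eq:var}
\E\ip{F,q}^2\le\kappa.
\end{equation}
On the window, let $\bar f=\E_{u'}f=f_0(1-G)$. Then
\[
\bar f-\tfrac12=(1-\eta_i)\big(f_0(1-v)-\alpha_i\big).
\]
Split $f-\frac12$ into three parts: its restriction to the complement of the window, the function $f-\bar f$ on the window, and the function $\bar f-\frac12$ on the window. We bound the inner product of $q$ with each part composed with $\pi$.

The first inner product is at most $2e^{-T/200}$ in magnitude. For the second, fix $\pi$ and expand the square as an average of covariances over pairs of points. Its second moment is at most $8(3/4)^{w'}+e^{-n/72}$. For the third, apply Lemma~\ref{lem:slice}(b) on each slice, and Jensen's inequality over the slices. Its second moment is at most $(n+1)/\binom nd$. Since $n/d\ge100n\lambda/T\ge(2n/k)^{2/3}$,
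\[
\log\binom nd\ge d\log(n/d)\ge\tfrac23d\lambda=\Omega(T).
\]
This proves~\eqref{eq:var}. A uniformly random function has $\E\ip{F,q}^2\le2^{-n}$, so we may assume that it satisfies~\eqref{eq:var} too.

The rest is the usual SQ argument~\cite{Kea,BFJKMR}. Write a query as $\Phi(x,z)=q_0(x)+zq_1(x)$, with $q_1$ bounded. Let the oracle answer $\E q_0$ whenever this is within the tolerance $\tau$, and give the true value otherwise. Fix the coins of a distinguisher that makes at most $N$ queries, and consider the run in which every answer is $\E q_0$. That run does not depend on the function. By~\eqref{eq:var} and Markov's inequality, the actual run differs from it with probability at most $N\kappa/\tau^2$, for either distribution. If $N\le\kappa^{-1/4}$ and $\tau\ge\kappa^{1/4}$, the advantage is at most $2\kappa^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
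Consider a slice $r$ of the window. Write $p=r/n$, let $\alpha$ be the value of $\alpha_i$ on this slice, and let $h=(f_0-\alpha)\one[|x|=r]$, a function on the cube.

Draw $x\sim\mu_p$. Obtain $y$ by keeping each coordinate of $x$ with probability $\rho=1/20$ and resampling it from $\mu_p$ otherwise. Each coordinate lies in $x\cap y$ with probability $p^2+\rho p(1-p)\le0.315$. So $x$ and $y$ are apart except with probability $e^{-\Omega(n)}$. Lemma~\ref{lem:field} gives
\[
\E_u\sum_S\rho^{|S|}\hat h_p(S)^2=\E_u\E_{x,y}[h(x)h(y)]\le8(3/4)^w+e^{-\Omega(n)}\le2^{-4c_1w}
\]
for a constant $c_1>0$. By Markov's inequality and a union bound, we can fix $u$ so that the sum is at most $2^{-2c_1w}$ for every slice of the window. Then the part of $h$ of degree at most $2d$ has $L^2(\mu_p)$ norm at most $20^d2^{-c_1w}$.

Let $q$ have degree at most $d$ on the slice, with $\E_rq^2=1$. By Lemma~\ref{lem:slice}(a) and hypercontractivity, it has an extension $Q$ of degree at most $d$ with $\|Q\|_{4,p}\le6^d$. The slice has $\mu_p$-measure at least $1/(n+1)$, because $r$ is a mode of the binomial distribution. Apply Cauchy--Schwarz to $\E_{\mu_p}[hQ]$ and $\E_{\mu_p}[hQ^2]$. With $\zeta=(n+1)720^d2^{-c_1w}$, we obtain
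\[
|\E_r[(f_0-\alpha)q]|\le\zeta,\qquad|\E_r[(f_0-\alpha)q^2]|\le\zeta,\qquad\E_rq^4\le(n+1)6^{4d}.
\]

Choose $c$ small enough that $8\sqrt{n+1}\,36^d\zeta\le2^{-cw}$ for large $n$. This is possible because $w\ge n^{1/4}$. Then $\E_r[f_0q^2]\ge\alpha-\zeta\ge1/4$, and H\"older's inequality yields
\[
\E_r|f_0q|\ge\frac{(\E_r[f_0q^2])^{3/2}}{(\E_rq^4)^{1/2}}\ge\frac1{8\sqrt{n+1}\,36^d}.
\]
By homogeneity, every $q$ of degree at most $d$ therefore satisfies
\[
|\E_r[(f_0-\alpha)q]|\le2^{-cw}\,\E_r|f_0q|.
\]
So $f_0q\mapsto\E_r[(f_0-\alpha)q]$ is a well-defined linear functional on a subspace of $L^1$ of the slice, with norm at most $2^{-cw}$. By the Hahn--Banach theorem, it equals $f_0q\mapsto\E_r[vf_0q]$ for some $v$ with $|v|\le2^{-cw}$. This is the required orthogonality. Define $v$ in this way on each slice.
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

\noindent\textbf{Few examples and little time together.} Theorems~\ref{thm:samples} and~\ref{thm:time} use different algorithms. We do not know whether $\exp(O(s))$ examples suffice for an algorithm that runs in time $\exp(O(s\log n))$. They would suffice if, for $p\in[1/2,3/4]$, every Boolean function with $\I^{(p)}\le K$ had a $p$-biased coefficient of degree $O(K)$ and magnitude $2^{-O(K)}$. That is a form of the Fourier min-entropy--influence conjecture; see~\cite{KKLMS}.

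\head{Beyond statistical queries.} The sample lower bound holds for all algorithms, but the larger bound $\exp(\Omega(T))$ is proved only for SQ algorithms. Can it be extended to all algorithms under a standard assumption, such as the hardness of learning sparse parities with noise? Note also that our hard families are not claimed to have small circuits. As in~\cite{CGLLS}, only the number of negations is restricted.

\head{Exact vanishing of low levels.} Theorem~\ref{thm:fourier} places a nonzero coefficient at degree $O(s)$, and shows that all coefficients can be exponentially small. It leaves open whether all coefficients up to degree $\Omega(s)$ can be exactly zero.

\end{document}
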